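\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Schr\"odinger maximal function and the rank]{The Schr\"odinger maximal function on homogeneous spaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
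Let $M$ be a simply connected homogeneous Riemannian manifold of nonpositive curvature and algebraic rank $r$. We prove that the global estimate
\[
\Big\|\sup_{0<t<1}|e^{-it\Delta}f|\Big\|_{L^2(M)}\le C\|f\|_{H^\alpha(M)}
\]
holds for all $f\in H^\alpha(M)$ if $\alpha>r/(r+1)$, and fails if $\alpha<r/(r+1)$. No symmetry of $f$ is assumed, and the critical exponent does not depend on the dimension. The theorem covers all Damek--Ricci spaces, where it answers a question of Dewan and Ray, and all symmetric spaces of noncompact type. We also show that the critical exponent in Carleson's convergence problem for radial data on a noncompact symmetric space of rank $r$ is $r/(2r+2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta$ be the Laplace--Beltrami operator of a complete Riemannian manifold $M$, and let $S_tf=e^{-it\Delta}f$ be the solution of
\begin{equation}
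\begin{cases}
i\frac{\partial u}{\partial t}=\Delta u, & (x,t)\in M\times\R,\\
u(\cdot,0)=f, & \text{on } M.
\end{cases}
\end{equation}
For $M=\R^n$, Carleson \cite{C} asked for which $\alpha$ every $f\in H^\alpha(M)$ satisfies
\begin{equation}\label{conv}
\lim_{t\to0+}S_tf(x)=f(x)\qquad\text{for almost every }x.
\end{equation}
The condition $\alpha\ge n/(2n+2)$ is necessary \cite{DK,Bourgain,LR}, and the strict inequality is sufficient \cite{C,DGL,DZ}. The endpoint is due to Carleson for $n=1$, and is the subject of the recent preprints \cite{OA1,OA2} for $n\ge2$.

The global form of the problem concerns the estimate
\begin{equation}\label{global}
\|S^*f\|_{L^2(M)}\le C\|f\|_{H^\alpha(M)},\qquad S^*f(x):=\sup_{0<t<1}|S_tf(x)|,
\end{equation}
where $\|f\|_{H^\alpha}=\|(1-\Delta)^{\alpha/2}f\|_2$. Rogers \cite{Rogers} showed that on $\R^n$ the global critical exponent is twice the local one. It therefore equals $n/(n+1)$.

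Much less is known on curved spaces. An abstract theorem of Cowling \cite{Cowling} gives (\ref{global}) for $\alpha>1$ on every $M$. Wang and Zhang \cite{WZ} proved (\ref{conv}) for $\alpha>1/2$ on the real hyperbolic spaces $\mathbb H^n$; see also \cite{KS} for rank one symmetric spaces. The sharp results concern radial data. On Damek--Ricci spaces, Dewan \cite{Dewan} and Dewan--Ray \cite{DR} proved that (\ref{conv}) holds for all radial $f\in H^\alpha$ exactly when $\alpha\ge1/4$. For radial $f$ and $\alpha>1/2$, Dewan and Ray also obtained (\ref{global}) on $\mathbb H^3$, and its weak type version on every Damek--Ricci space.

Two questions arise from this work. The first, asked in \cite{DR}, is whether the strong estimate (\ref{global}) for radial data holds on all Damek--Ricci spaces. The second, asked in \cite{Dewan2}, is Carleson's problem for radial data on symmetric spaces of higher rank.

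We treat the first question for arbitrary data, and on every \emph{homogeneous Hadamard manifold}, that is, every simply connected homogeneous Riemannian manifold of nonpositive sectional curvature. Such a manifold is isometric to a solvable group $N\rtimes A$ with a left-invariant metric, where $N$ is nilpotent and $A\cong\R^r$ (see Lemma \ref{structure}). The integer $r$ is the \emph{algebraic rank} of $M$. It is the largest dimension of a flat in $M$ \cite{Heber}, although we shall not use this description.

\begin{theorem}\label{main}
Let $M$ be a homogeneous Hadamard manifold of algebraic rank $r$.
\begin{enumerate}
\item[(i)] If $\alpha>r/(r+1)$, then (\ref{global}) holds for all $f\in H^\alpha(M)$.
\item[(ii)] If $0\le\alpha<r/(r+1)$, then (\ref{global}) fails.
\end{enumerate}
\end{theorem}

Damek--Ricci spaces, the spaces $\mathbb H^n$ and all homogeneous manifolds of negative curvature \cite{Heintze} have $r=1$, so their critical exponent is $1/2$. For a symmetric space of noncompact type, $r$ is the usual rank. For example, on $SL(m,\R)/SO(m)$ the critical exponent is $1-1/m$.

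Our second result answers the second question. A function on $G/K$ is called radial if it is $K$-invariant.

\begin{theorem}\label{radial}
Let $M=G/K$ be a symmetric space of noncompact type and rank $r$, and let $\alpha\ge0$. Then (\ref{conv}) holds for all radial $f\in H^\alpha(M)$ if and only if $\alpha\ge r/(2r+2)$.
\end{theorem}

Both theorems are reductions to $\R^r$, where we quote the known results. The arguments of \cite{Dewan,DR} rest on expansions of spherical functions. These do not apply to general data, and most homogeneous Hadamard manifolds have no spherical analysis at all. We use scattering theory instead.

Suppose that a solution has frequency $\Lambda$, and that its momentum along $A$ is close to $\Lambda H$. The element $H$ expands or contracts some directions of $N$, and acts isometrically on a subgroup $N_0$. The main step, Lemma \ref{mautner}, shows that the solution is nearly invariant under the expanded and contracted directions, except for a total time of order $\Lambda^{-1+\eps}$. This estimate is global in space and carries no weight. During the remaining time the solution follows the Schr\"odinger evolution of the smaller group $N_0A$, with data whose quadratic variation in time is under control. This permits an induction on $\dim N$. The exceptional time costs half a derivative, which is affordable because $r/(r+1)\ge1/2$.

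Several ingredients have a history. The starting point is a Morawetz inequality; for hyperbolic spaces, compare \cite{IS,BCD}. Lemma \ref{mautner} adapts the Mautner phenomenon \cite{Mautner} to the Schr\"odinger flow, and uses free nilpotent groups in the spirit of \cite{RSt}. The comparison of two evolutions is Kato's method of smooth operators \cite{Kato}, organized by channels as in many-body scattering \cite{DS,Yafaev}. The analogy between higher rank and many-body problems was developed by Mazzeo and Vasy \cite{MV}.

We add three remarks on the scope of the results.
\begin{enumerate}
\item Theorem \ref{main} is proved for all the admissible groups of subsection 2.2. These include every solvable group of Iwasawa type, whatever the sign of its curvature.
\item The preprints \cite{OA1,OA2} are used only for the case $\alpha=r/(2r+2)$, $r\ge2$, of Theorem \ref{radial}.
\item We do not decide the endpoint $\alpha=r/(r+1)$ in Theorem \ref{main}. Nor do we determine the exponent in (\ref{conv}) for non-radial data.
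\end{enumerate}

Section 2 contains the preliminaries, and Section 3 three auxiliary lemmata. The two parts of Theorem \ref{main} are proved in Sections 4 and 5, and Theorem \ref{radial} in Section 6.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions involved and of the frequencies $\lambda,\Lambda$. For data that are not smooth, the limit in (\ref{conv}) and the supremum in (\ref{global}) are essential ones in $t$. Thus they do not depend on the choice of a measurable representative of $S_tf(x)$.

\section{Preliminaries}

\subsection{Results on $\R^d$}
We say that $g$ has \emph{frequencies at most $\lambda$} if $\widehat g$ is supported in $\{|\xi|\le\lambda\}$. We use the following facts for $M=\R^d$, $d\ge1$.

\smallskip\noindent
(E1) The estimate (\ref{global}) holds for $\alpha>d/(d+1)$ and fails for $\alpha<d/(d+1)$. This is the combination of \cite[Theorem 3]{Rogers} with \cite{C,DK,Bourgain,DGL,DZ}. By scaling, if $\alpha>d/(d+1)$, $g$ has frequencies at most $\lambda$, and $I$ is an interval with $|I|\ge\lambda^{-2}$, then
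\begin{equation}\label{scaled}
\Big\|\sup_{t\in I}|e^{-it\Delta}g|\Big\|_{L^2(\R^d)}\lesssim(\lambda^2|I|)^{\alpha/2}\|g\|_2.
\end{equation}

\noindent
(E2) The convergence (\ref{conv}) holds on $H^\alpha$ for $\alpha>d/(2d+2)$ \cite{C,DGL,DZ}, and for $\alpha=d/(2d+2)$ \cite{C,OA1,OA2}. For $\alpha>1/2$, $S^*$ is bounded from $H^\alpha$ to $L^2_{\rm loc}$ \cite{Sjolin,Vega}.

\smallskip\noindent
(E3) Let $\beta<d/(2d+2)$, let $B$ be a ball and let $c>0$. There is $c'>0$ such that, for all large $\lambda$, some $g$ with $\|g\|_2=1$ and frequencies at most $\lambda$ satisfies
\[
\Big|\Big\{x\in B:\sup_{0<t<c/\lambda}|e^{-it\Delta}g(x)|\ge\lambda^\beta\Big\}\Big|\ge c'.
\]
Up to a translation, a fixed dilation and complex conjugation, this is the example of \cite[Section 3]{LR}, or of \cite{DK} if $d=1$.

\smallskip
In Section 6 we also need the local smoothing estimate
\begin{equation}\label{kato}
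\|\psi S_tf\|_{L^2((0,1);H^{\alpha+1/2})}\lesssim\|f\|_{H^\alpha},\qquad\psi\in C_c^\infty(M),\ \alpha\in\R.
\end{equation}
It holds on $\R^d$ \cite{Sjolin,Vega} and on symmetric spaces of noncompact type \cite{Doi,Kaizuka}.

\subsection{Admissible solvable groups}
Let $\cS=N\rtimes A$, where $N$ is a simply connected nilpotent group and $A\cong\R^r$, $r\ge1$. Give $\cS$ a left-invariant metric for which the Lie algebras $\fn$ and $\fa$ are orthogonal. For $H\in\fa$, put $D_H=\ad H|_{\fn}$ and write
\[
\fn=\fn_-(H)\oplus\fn_0(H)\oplus\fn_+(H)
\]
for the spectral decomposition of $D_H$ according to the sign of the real part of the eigenvalues. The three summands are subalgebras, and each is invariant under $\ad(\fa+\fn_0(H))$. We call $\cS$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] there is $H_*\in\fa$ with $\ip{D_{H_*}X}{X}>0$ for all $X\in\fn\setminus\{0\}$;
\item[(A2)] $(D_H+D_H^*)X=0$ for all $H\in\fa$ and $X\in\fn_0(H)$.
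\end{enumerate}
Groups of Iwasawa type are admissible, since they satisfy (A1) and their $D_H$ are symmetric. This covers Damek--Ricci spaces and symmetric spaces of noncompact type.

By (A2), $\fn_0(H)^\perp$ is invariant under $D_H$, and hence
\begin{equation}\label{orth}
\fn_0(H)^\perp=\fn_-(H)\oplus\fn_+(H).
\end{equation}
Both conditions pass to $\ad\fa$-invariant subalgebras of $\fn$. In particular, the subgroup $\exp(\fn_0(H))A$ is again admissible.

\begin{lemma}\label{structure}
A homogeneous Hadamard manifold of algebraic rank $r$ is isometric to an admissible group with $\dim A=r$.
\end{lemma}

\begin{proof}
A Euclidean de Rham factor can be included in $A$, with $D_H=0$, so assume that there is none. By Azencott and Wilson \cite{AW1,AW2}, the manifold is then isometric to a group $N\rtimes A$ as above, in which $\fn$ is the derived algebra and, for some $H_*\in\fa$, all eigenvalues of $D_{H_*}$ have positive real part. The algebraic rank is by definition $\dim A$.

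Let $H\in\fa$, $X\in\fn$ and $D=D_H$. The curve $\exp(-tH)$ is a geodesic. The Killing field generated by $X$ restricts to a Jacobi field along it, which equals $e^{tD}X$ in the left-invariant frame. Koszul's formula gives $\nabla_H=\frac12(D-D^*)$ on $\fn$, so the covariant derivative of this field is $\frac12(D+D^*)e^{tD}X$. Since the curvature is nonpositive,
\begin{equation}\label{jacobi}
\frac{d^2}{dt^2}|e^{tD}X|^2\ge\frac12\big|(D+D^*)e^{tD}X\big|^2.
\end{equation}
For $H=H_*$ and $X\ne0$, the positive convex function $|e^{tD}X|^2$ tends to $0$ as $t\to-\infty$. Its derivative at $0$ is therefore positive, which is (A1).

For general $H$, let $\fm\subset\fn_0(H)$ be the space of those $X$ for which $e^{tD}X$ is bounded on $\R$. A bounded convex function is constant, so (\ref{jacobi}) gives $D^*X=-DX$ on $\fm$. Hence $\fm^\perp$ is $D$-invariant. It contains no nonzero bounded orbit, so $D|_{\fm^\perp}$ has no eigenvalue on the imaginary axis. Thus $\fm=\fn_0(H)$, which proves (A2).
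\end{proof}

\subsection{The distinguished Laplacian}
Let $\cS$ be admissible. In the coordinates $x=n\exp H$, the right Haar measure is $dn\,dH$. The Riemannian measure is $e^{-2\rho(H)}dn\,dH$, where $2\rho(H)=\operatorname{tr}D_H$. Let $\pi$ be the right regular representation on $L^2=L^2(dn\,dH)$, whose norm we denote by $\|\cdot\|$. We identify $Z\in\fn+\fa$ with the left-invariant vector field $d\pi(Z)$, which is skew-adjoint. For a subspace $\fm$ with orthonormal basis $(Z_j)$, set
\[
\cL_{\fm}=-\sum_jZ_j^2,\quad\|\nabla_{\fm}F\|^2=\sum_j\|Z_jF\|^2,\quad\|\nabla^2_{\fm}F\|^2=\sum_{j,k}\|Z_jZ_kF\|^2.
\]
If $\fm$ is a subalgebra, then $\cL_{\fm}$ is essentially self-adjoint, and vectors with bounded $\cL_{\fm}$-spectrum are smooth for the corresponding subgroup \cite{Nelson}. Commutators are computed on such smooth vectors. We shall often use
\begin{equation}\label{comm}
[Z^2,T]=2[Z,T]Z+[Z,[Z,T]]=2Z[Z,T]-[Z,[Z,T]].
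\end{equation}

Write $\cL=\cL_{\fn+\fa}$. The map $f\mapsto F=e^{-\rho(H)}f$ is unitary from $L^2(M)$ onto $L^2$, and it transforms $-\Delta$ into $\cL+|\rho|^2$. So (\ref{global}) is equivalent to
\begin{equation}\label{globalL}
\|\cM F\|\lesssim\|(1+\cL)^{\alpha/2}F\|,\qquad\cM F=\sup_t|e^{it\cL}F|.
\end{equation}
It suffices to consider $F$ with bounded spectrum, for which the solution is smooth. We may therefore let $t$ run over the dyadic rationals in $[0,1)$.

Finally we split off the directions of $A$ that act isometrically. Let
\[
\fc=\{H\in\fa:D_H+D_H^*=0\},\qquad\fb=\fa\cap\fc^\perp.
\]
At the point $(n,H)$, the field $X\in\fn$ is the left-invariant field $e^{D_H}X$ of $N$. As $e^{D_H}$ is orthogonal for $H\in\fc$, the operator $\cL$ is unchanged if we redefine $D_H$ to be $0$ for $H\in\fc$, keeping it for $H\in\fb$. The new group is admissible. We assume from now on that $\fc$ is central and $H_*\in\fb$. Then
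\[
\cL=L+\cL_{\fc},\qquad L:=\cL_{\fn+\fb}=|P|^2+\cL_{\fn}.
\]
Here $P=(P_l)$ and $P_l=-iH_l$, for an orthonormal basis $(H_l)$ of $\fb$. The operator $\cL_{\fc}$ commutes with all the operators constructed below. By (A2),
\begin{equation}\label{proper}
\fn_0(H)\ne\fn\qquad\text{for all }H\in\fb\setminus\{0\}.
\end{equation}

\section{Three auxiliary lemmata}

Throughout this section and subsections 4.1--4.3, we fix $H=\sum h_lH_l\in\fb\setminus\{0\}$, and constants may depend on it. We write $\fn_0,\fn_\pm$ for $\fn_0(H),\fn_\pm(H)$, and put
\[
\ff=\fn_-\oplus\fn_+,\qquad L_0=\cL_{\fn_0+\fb}=|P|^2+\cL_{\fn_0}.
\]
By (\ref{orth}), $L=L_0+\cL_{\ff}$. For $\Lambda\ge1$, let $\cH_\Lambda$ and $\cH^0_\Lambda$ be the spectral subspaces of $L$ and $L_0$, respectively, for the interval $[0,8\Lambda^2]$.

The first lemma is a Morawetz inequality.

\begin{lemma}\label{morawetz}
If $F\in\cH_\Lambda$ and $u=e^{itL}F$, then
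\[
\int_\R\|\nabla_{\fn}u\|^2dt\lesssim\Lambda\|F\|^2,\qquad\int_\R\|\nabla^2_{\fn}u\|^2dt\lesssim\Lambda^3\|F\|^2.
\]
The same holds with $(L_0,\fn_0,\cH^0_\Lambda)$ in place of $(L,\fn,\cH_\Lambda)$.
\end{lemma}

\begin{proof}
Let $(X_j)$ be an orthonormal basis of $\fn$. By (A1),
\[
\frac{d}{dt}\ip{-iH_*u}{u}=\ip{[H_*,\cL_{\fn}]u}{u}=2\operatorname{Re}\sum_j\ip{(D_{H_*}X_j)u}{X_ju}\ge c\|\nabla_{\fn}u\|^2.
\]
Since $|\ip{H_*u}{u}|\lesssim\Lambda\|F\|^2$, the first estimate follows by integration.

For a unit vector $X\in\fn$ we have $\|\nabla_{\fn+\fb}Xu\|^2=\ip{XLu}{Xu}+\ip{[L,X]u}{Xu}$. As $\fn$ is an ideal, (\ref{comm}) bounds the last term by
\[
C\|\nabla_{\fn}u\|\big(\|\nabla_{\fn+\fb}Xu\|+\|\nabla_{\fn}u\|\big).
\]
Hence $\|\nabla^2_{\fn}u\|^2\lesssim\|\nabla_{\fn}Lu\|\,\|\nabla_{\fn}u\|+\|\nabla_{\fn}u\|^2$. Now apply the first estimate to $F$ and to $LF$. The proof for $L_0$ is identical.
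\end{proof}

Next we localize the momentum $P$ near $\Lambda H$. Let $0<\delta<1$, and let $\chi\in C_c^\infty(\fb)$ be real and supported in the ball $B(H,\delta)$. Write $\chi(p)=\int k(y)e^{i\ip{p}{y}}dy$. Fix a real even $\eta\in C_c^\infty(\fb)$ equal to $1$ near $0$, and define the self-adjoint operator
\[
\chi_\Lambda=\int_{\fb}k(y)\,\eta(y/\Lambda)\,\pi(\exp(y/\Lambda))\,dy.
\]
The truncation by $\eta$ is needed because $\Ad(\exp y)$ grows exponentially. For a bounded operator $T$, put
\[
\|T\|_{\rm Lip}=\|T\|+\sup_{y\in\fb\setminus\{0\}}|y|^{-1}\|[T,\pi(\exp y)]\|.
\]

\begin{lemma}\label{cutoff}
Let $\fm=\fn$ or $\fm=\fn_0$. The following hold with constants depending on $\chi$.
\begin{enumerate}
\item[(a)] $\|\chi_\Lambda-\chi(P/\Lambda)\|\lesssim\Lambda^{-1}$ and $\|\nabla_{\fm}\chi_\Lambda F\|\lesssim\|\nabla_{\fm}F\|$.
\item[(b)] $\|[\chi_\Lambda,\cL_{\fm}]F\|\lesssim\Lambda^{-1}\|\nabla^2_{\fm}F\|$, and
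\[
|\ip{[\chi_\Lambda,\cL_{\fm}]F_1}{F_2}|\lesssim\Lambda^{-1}\|\nabla_{\fm}F_1\|\,\|\nabla_{\fm}F_2\|.
\]
\item[(c)] $\|T(P_l-\Lambda h_l)\chi_\Lambda F\|\le2\delta\Lambda\|T\chi_\Lambda F\|+C_\chi\|T\|_{\rm Lip}\|F\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $k$ is a Schwartz function, $\chi_\Lambda-\chi(P/\Lambda)$ is a function of $P$ of size $O((\Lambda+|p|)^{-1})$. Let $a=\exp y$ with $y$ in the support of $\eta$. Then $X\pi(a)=\pi(a)\Ad(a^{-1})X$, and $\Ad(a^{\pm1})=1+O(|y|)$ preserves $\fm$. This gives (a). It also shows that $[\pi(a),\cL_{\fm}]$ is a combination of the operators $\pi(a)X_jX_k$, with $X_j,X_k\in\fm$ and coefficients $O(|y|)$. It is equally such a combination of the operators $X_j\pi(a)X_k$. Integration gives (b).

For (c), choose a smooth $0\le\widetilde\chi\le1$ equal to $1$ on $B(H,\delta)$ and supported in $B(H,2\delta)$. Let $m(p)=(p_l-\Lambda h_l)\widetilde\chi(p/\Lambda)$. Then $(P_l-\Lambda h_l-m(P))\chi_\Lambda$ is bounded uniformly in $\Lambda$, and $|m|\le2\delta\Lambda$. Finally,
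\[
\|[T,m(P)]\|\lesssim\|T\|_{\rm Lip}\int|y|\,|\widehat m(y)|\,dy,
\]
and the last integral does not depend on $\Lambda$.
\end{proof}

The third lemma concerns averages in the directions $\ff$. Let $\cN$ be the free nilpotent group generated by the vector space $\ff$, of the same step as $N$. We use exponential coordinates on $\cN$. For $0<\varrho\le1$, the map $E\mapsto\varrho E$ on $\ff$ extends to a homomorphism $\cN\to N$. Let $\pi_\varrho$ be its composition with $\pi$, and put $\pi_\varrho(\mu)=\int\pi_\varrho\,d\mu$ for a finite measure $\mu$ on $\cN$.

We regard elements of the Lie algebra of $\cN$ as distributions supported at the identity. For $\psi\in C_c^\infty(\cN)$ and $E\in\ff$ we then have
\[
\varrho E\,\pi_\varrho(\psi)=\pi_\varrho(E*\psi),\qquad\pi_\varrho(\psi)\,\varrho E=\pi_\varrho(\psi*E).
\]
The functions $E*\psi$ and $\psi*E$ lie in $C_c^\infty(\cN)$ and have integral zero.

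If $Z\in\fn_0+\fb$, then $e^{s\ad Z}$ preserves $\ff$, and so extends to an automorphism $\gamma_s^Z$ of $\cN$. We let $\gamma_s^Z$ act on measures by push-forward, and set $\partial_Z\psi=\frac{d}{ds}\gamma_s^Z\psi|_{s=0}$. Then $\int\partial_Z\psi=0$, and $\partial_Z\psi$ is even if $\psi$ is even.

\begin{lemma}\label{average}
Let $\psi\in C_c^\infty(\cN)$ and $0<\varrho\le1$.
\begin{enumerate}
\item[(a)] $[Z,\pi_\varrho(\psi)]=\pi_\varrho(\partial_Z\psi)$ for $Z\in\fn_0+\fb$. In particular, $\|\pi_\varrho(\psi)\|_{\rm Lip}\le C_\psi$.
\item[(b)] $\|[\cL_{\fn},\pi_\varrho(\psi)]F\|\le C_\psi(\|\nabla_{\fn}F\|+\|F\|)$.
\item[(c)] Let $(E_k)$ be a basis of $\ff$. If $\int\psi=0$, then $\psi=\sum\psi_k*E_k$ with $\psi_k\in C_c^\infty(\cN)$. If $\psi$ is also even, then $\int\psi_k=0$ for every $k$.
\end{enumerate}
The constant $C_\psi$ is independent of $\varrho$, and is uniform over bounded subsets of $C_c^\infty(\cN)$.
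\end{lemma}

\begin{proof}
For (a), differentiate the identity $\pi(\exp sZ)\pi_\varrho(\psi)\pi(\exp sZ)^{-1}=\pi_\varrho(\gamma_s^Z\psi)$.

For (b), the contribution of $\cL_{\fn_0}$ is controlled by (a) and (\ref{comm}). Let $E\in\ff$. Since $E*\delta_z=\delta_z*\Ad(z^{-1})E$, we have
\[
E*\psi-\psi*E=\sum_W\psi_W*W,\qquad\psi_W\in C_c^\infty(\cN),
\]
where $W$ runs over a basis of the derived algebra of $\cN$. Using $W*E=E*W+[W,E]$, we see that $E*E*\psi-\psi*E*E$ has the same form. The image of $W$ in $\fn$ has length $O(\varrho^2)$. Applying $\pi_\varrho$ therefore gives
\[
\varrho^2\|[E^2,\pi_\varrho(\psi)]F\|\le C_\psi\varrho^2\|\nabla_{\fn}F\|,
\]
which controls the contribution of $\cL_{\ff}$.

For (c), write $\psi$ as the divergence of a compactly supported vector field, and expand this field in a left-invariant frame. Every member of the frame is a combination of iterated commutators of the $E_k$, which gives the decomposition. If $z_k$ is the coordinate dual to $E_k$, integration by parts gives $\int\psi_k=\pm\int z_k\psi$. This vanishes when $\psi$ is even.
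\end{proof}

We fix, once and for all, an even function $0\le\phi\in C_c^\infty(\cN)$ with $\int\phi=1$.

\section{Boundedness of the maximal function}

\subsection{Smoothing for the full evolution}
Lemma \ref{morawetz} shows that translations of length $\Lambda^{-1}$ along $N$ change a solution by $O(\Lambda^{-1/2})$ in the space-time $L^2$ norm. We now show that, in the directions $\ff$, nearly the same bound holds for translations of length $1$.

\begin{lemma}\label{mautner}
Let $\eps>0$, and let $\delta$ be sufficiently small in terms of $H$ and $\eps$. If $\mu$ is a compactly supported complex measure on $\cN$ with $\mu(\cN)=0$, then
\[
\int_0^1\|\pi_1(\mu)\chi_\Lambda e^{itL}F\|^2dt\lesssim\Lambda^{-1+2\eps}\|F\|^2,\qquad F\in\cH_\Lambda.
\]
\end{lemma}

\begin{proof}
In this proof, $C$ depends only on $\cS$, $H$ and $\phi$, and any further dependence is indicated by subscripts. Put
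\[
\|w\|_*=\sup_{|I|=1}\|w\|_{L^2(I;L^2)},
\]
the supremum being over unit time intervals. Let $\|F\|=1$, $u=e^{itL}F$ and $v=\chi_\Lambda u$. Then $\partial_tv=iLv+i\Phi$ with $\Phi=[\chi_\Lambda,\cL_{\fn}]u$. By Lemmata \ref{morawetz} and \ref{cutoff},
\begin{equation}\label{apriori}
\|\Phi\|_*+\|\nabla_{\fn}v\|_*+\|v\|_*\le C_\chi\Lambda^{1/2}.
\end{equation}
Consider the modulus of continuity
\[
\omega(\varrho)=\sup\big\{\|(\pi(\exp E)-1)v\|_*:E\in\fn_+\cup\fn_-,\ |E|\le\varrho\big\}.
\]
The elements $\exp E$ with $E\in\fn_+\cup\fn_-$ and $|E|\le1$ form a compact generating set of $\cN$. So the elements of any compact subset of $\cN$ are words of bounded length in them. By the triangle inequality, for every compactly supported $\mu$ with $\mu(\cN)=0$,
\begin{equation}\label{word}
\|\pi_\varrho(\mu)v\|_*\le C_\mu\,\omega(\varrho),\qquad0<\varrho\le1.
\end{equation}
Here $C_\mu$ depends only on bounds for the support and the total variation of $\mu$. It thus suffices to prove that $\omega(1)\lesssim\Lambda^{-1/2+\eps}$.

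Let $\psi\in C_c^\infty(\cN)$. By (\ref{comm}) and Lemma \ref{average}(a), $[|P|^2,\pi_\varrho(\psi)]$ differs from $-2i\sum_l\pi_\varrho(\partial_{H_l}\psi)P_l$ by an operator of norm at most $C_\psi$. Replace $P_l$ by $\Lambda h_l$, using Lemma \ref{cutoff}(c) and (\ref{word}). Together with Lemma \ref{average}(b) and (\ref{apriori}), this gives
\begin{equation}\label{egorov}
\big\|[L,\pi_\varrho(\psi)]v+2i\Lambda\,\pi_\varrho(\partial_H\psi)v\big\|_*\le C_\psi\,\delta\Lambda\,\omega(\varrho)+C_{\psi,\chi}\Lambda^{1/2}.
\end{equation}

Let $\kappa\ge2$, and let $E\in\fn_+\cup\fn_-$ with $|E|\le\kappa$. Put $E(s)=e^{sD_H}E$. There is a real $s_1$ with $|s_1|\le C\log\kappa$ and $|E(s_1)|\le1$. For $s$ between $0$ and $s_1$, define on $\cN$
\[
\mu_s=\delta_{\exp E(s)}-\delta_e,\qquad\psi_s=\mu_s*\phi.
\]
The $\psi_s$ lie in a bounded subset of $C_c^\infty(\cN)$ that depends only on $\kappa$. Since $\mu_s=\gamma_s^H\mu_0$, we have $\partial_s\psi_s-\partial_H\psi_s=-\mu_s*\partial_H\phi$. As $\|\pi_\varrho(\mu_s)\|\le2$, it follows from (\ref{word}) that
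\begin{equation}\label{transport}
\|\pi_\varrho(\partial_s\psi_s-\partial_H\psi_s)v\|_*\le C\omega(\varrho).
\end{equation}
It is essential that this constant does not depend on $\kappa$. Now set
\[
W_s(t)=e^{-isL/(2\Lambda)}\,\pi_\varrho(\psi_s)\,v\Big(t+\frac{s}{2\Lambda}\Big).
\]
With $v$ and $\Phi$ evaluated at $t+s/(2\Lambda)$, we have
\[
e^{isL/(2\Lambda)}\partial_sW_s=\pi_\varrho(\partial_s\psi_s)v-\frac{i}{2\Lambda}[L,\pi_\varrho(\psi_s)]v+\frac{i}{2\Lambda}\pi_\varrho(\psi_s)\Phi.
\]
By (\ref{apriori}), (\ref{egorov}) and (\ref{transport}),
\[
\|\partial_sW_s\|_*\le(C+C_\kappa\delta)\,\omega(\varrho)+C_{\kappa,\chi}\Lambda^{-1/2}.
\]
By (\ref{word}), we also have
\[
\|W_{s_1}\|_*\le C\omega(\varrho),\qquad\|W_0-(\pi(\exp\varrho E)-1)v\|_*\le C\omega(\varrho).
\]
Integrating in $s$ and taking the supremum over $E$, we obtain
\[
\omega(\kappa\varrho)\le C(\log\kappa)(1+C_\kappa\delta)\,\omega(\varrho)+C_{\kappa,\chi}\Lambda^{-1/2},\qquad0<\varrho\le1.
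\]
Choose $\kappa$ with $2C\log\kappa\le\kappa^\eps$, and then require $\delta\le1/C_\kappa$. Thus
\[
\omega(\kappa\varrho)\le\kappa^\eps\omega(\varrho)+C_{\kappa,\chi}\Lambda^{-1/2}.
\]
Let $m=\lceil\log_\kappa\Lambda\rceil$. By (\ref{apriori}), $\omega(\kappa^{-m})\le\kappa^{-m}\|\nabla_{\fn}v\|_*\le C_\chi\Lambda^{-1/2}$. After $m$ iterations we get $\omega(1)\lesssim\Lambda^{-1/2+\eps}$.
\end{proof}

\subsection{Smoothing for the evolution of the subgroup}
The operator $L_0$ does not control derivatives in the directions $\ff$, so the preceding iteration cannot be started for it. For smooth averages we use a positive commutator instead.

\begin{lemma}\label{subsmooth}
Let $\delta$ be sufficiently small in terms of $H$. If $\psi\in C_c^\infty(\cN)$ and $\int\psi=0$, then
\[
\int_0^1\|\pi_1(\psi)\chi_\Lambda e^{itL_0}F\|^2dt\lesssim\Lambda^{-1}\|F\|^2,\qquad F\in\cH^0_\Lambda.
\]
\end{lemma}

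\begin{proof}
Let $\|F\|=1$, $u=e^{itL_0}F$ and $v=\chi_\Lambda u$. Choose a basis $(E_j)$ of $\fn_+$ in which the matrix of $D_H$ has positive definite symmetric part. Set
\[
R=\Big(1-\sum_jE_j^2\Big)^{-1},\qquad R_j=E_jR,\qquad b(t)^2=\sum_j\|R_jv(t)\|^2.
\]
Let $\mathcal D$ be the common domain of the $E_j$, with the graph norm. For $x$ in the group $\exp(\fn_0)\exp(\fb)$, which normalizes $\fn_+$, we have
\[
\pi(x)R\pi(x)^{-1}=\Big(1-\sum_j(\Ad(x)E_j)^2\Big)^{-1}.
\]
This is a smooth function of $x$ with values in the bounded operators from $\mathcal D^*$ to $\mathcal D$. Hence $R$ preserves the smooth vectors of this group, and $\|R_j\|_{\rm Lip}<\infty$. Moreover,
\[
[Z,R]=-\sum_{j,k}c_{jk}(Z)R_j^*R_k,\qquad Z\in\fn_0+\fb,
\]
where $c(Z)$ is the matrix of $\ad Z|_{\fn_+}$ plus its transpose. Letting $Z$ run over orthonormal bases of $\fn_0$ and $\fb$, we find
\[
\frac{d}{dt}\ip{Rv}{v}=2\operatorname{Im}\sum_{Z,j,k}c_{jk}(Z)\ip{R_kZv}{R_jv}-2\operatorname{Im}\ip{[\chi_\Lambda,\cL_{\fn_0}]u}{Rv}.
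\]

Put $q(t)=1+\|\nabla_{\fn_0}u(t)\|$, so that $\int_0^1q^2\lesssim\Lambda$ by Lemma \ref{morawetz}. By Lemma \ref{cutoff}(a),(b), the last term above is $O(\Lambda^{-1}q^2)$, and the terms with $Z\in\fn_0$ are $O(qb)$. In the terms with $Z=H_l=iP_l$, replace $P_l$ by $\Lambda h_l$. By Lemma \ref{cutoff}(c), the error is at most $C\delta\Lambda b^2+C_\chi b$. What remains is
\[
2\Lambda\sum_{j,k}c_{jk}(H)\ip{R_kv}{R_jv}\ge c\Lambda b^2.
\]
Here $c$ and $C$ do not depend on $\delta$ or $\chi$. For small $\delta$, integration over $[0,1]$ gives
\[
\Lambda\int_0^1b^2\lesssim1+\Lambda^{1/2}\Big(\int_0^1b^2\Big)^{1/2},
\]
and so $\int_0^1b^2\lesssim\Lambda^{-1}$.

Since $v=Rv-\sum_jE_jR_jv$, for any $\psi_k\in C_c^\infty(\cN)$ we have
\[
\pi_1(\psi_k*E_k)v=\pi_1(\psi_k)R_kv-\sum_j\pi_1(\psi_k*E_k*E_j)R_jv,
\]
which has norm $O(b)$. The same argument applies to $\fn_-$, with the sign of the main term reversed. Lemma \ref{average}(c) completes the proof.
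\end{proof}

\subsection{Comparison of the two evolutions}
Fix $\eps>0$, and let $\delta$ be small enough for Lemmata \ref{mautner} and \ref{subsmooth}. Let $Q$ be the orthogonal projection onto $\cH^0_\Lambda$. Define the self-adjoint operators
\[
\Pi=\pi_1(\phi),\qquad J=\chi_\Lambda\Pi\chi_\Lambda.
\]

\begin{lemma}\label{channel}
Let $F$ have $L$-spectrum in $[0,4\Lambda^2]$.
\begin{enumerate}
\item[(a)] $\|(1-Q)JF\|\lesssim\Lambda^{-1}\|F\|$.
\item[(b)] Let $w(t)=e^{-itL_0}QJe^{itL}F$. For all $0\le t_0<\dots<t_m\le1$,
\[
\sum_{j=1}^m\|w(t_j)-w(t_{j-1})\|^2\lesssim\Lambda^{2\eps}\|F\|^2,
\]
with a constant independent of the partition.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F_0$ with bounded $L_0$-spectrum, consider
\[
\mathcal B(F,F_0)=\ip{JLF}{F_0}-\ip{JF}{L_0F_0}.
\]
Put $v=\chi_\Lambda F$ and $v_0=\chi_\Lambda F_0$. Then
\begin{align*}
\mathcal B(F,F_0)={}&\ip{[\chi_\Lambda,\cL_{\fn}]F}{\Pi v_0}-\ip{\Pi v}{[\chi_\Lambda,\cL_{\fn_0}]F_0}\\
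&+\ip{\Pi\cL_{\ff}v}{v_0}+\ip{[\Pi,L_0]v}{v_0}.
\end{align*}
The operators $E\Pi$ for $E\in\ff$, and $[Z,\Pi]$ for $Z\in\fn_0$, are bounded. Hence $\|\nabla_{\fn}\Pi g\|\lesssim\|\nabla_{\fn_0}g\|+\|g\|$. By Lemma \ref{cutoff}, the first two terms are at most
\[
C\Lambda^{-1}\big(\|\nabla_{\fn}F\|+\|F\|\big)\big(\|\nabla_{\fn_0}F_0\|+\|F_0\|\big).
\]
The third term is $O(\|F\|\|F_0\|)$, because $\Pi\cL_{\ff}$ is bounded.

For the fourth term, (\ref{comm}) shows that $[\Pi,L_0]$ equals $2\sum_Z\pi_1(\partial_Z\phi)Z$ plus a bounded operator. Here $Z$ runs over orthonormal bases of $\fn_0$ and $\fb$. The function $\partial_Z\phi$ is even and has integral zero. By Lemma \ref{average}(c),
\[
\pi_1(\partial_Z\phi)=\sum_k\pi_1(\psi_k)\,(E_k\Pi)+\pi_1(\partial_Z\phi)\,(1-\Pi),\qquad\int\psi_k=0.
\]
So $\pi_1(\partial_Z\phi)$ is a finite sum of products $T_0^*T$. In each product, Lemma \ref{subsmooth} applies to $T_0$, Lemma \ref{mautner} applies to $T$, and $\|T\|_{\rm Lip}<\infty$. For $Z\in\fn_0$ we have $\|TZv\|\lesssim\|\nabla_{\fn}F\|$. For $Z\in\fb$, Lemma \ref{cutoff}(c) gives $\|TZv\|\lesssim\Lambda\|Tv\|+\|F\|$. Collecting these bounds, we obtain
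\begin{equation}\label{bilinear}
|\mathcal B(F,F_0)|\lesssim a(F)\,a_0(F_0),
\end{equation}
where, with sums over the finitely many factors just found,
\begin{align*}
a(F)&=\|F\|+\Lambda^{-1/2}\|\nabla_{\fn}F\|+\Lambda^{1/2}\sum_T\|T\chi_\Lambda F\|,\\
a_0(F_0)&=\|F_0\|+\Lambda^{-1/2}\|\nabla_{\fn_0}F_0\|+\Lambda^{1/2}\sum_{T_0}\|T_0\chi_\Lambda F_0\|.
\end{align*}

To prove (a), let $\vartheta$ be the norm of $(1-Q)J$ on the spectral subspace of $L$ for $[0,4\Lambda^2]$. Let $F_0$ have bounded $L_0$-spectrum, with $QF_0=0$. Then $a(F)\lesssim\Lambda^{1/2}\|F\|$ and $a_0(L_0^{-1}F_0)\lesssim\Lambda^{-3/2}\|F_0\|$. Applying (\ref{bilinear}) to $F$ and $L_0^{-1}F_0$ gives
\[
|\ip{JF}{F_0}|\le|\ip{JLF}{L_0^{-1}F_0}|+\frac{C}{\Lambda}\|F\|\|F_0\|\le\Big(\frac\vartheta2+\frac C\Lambda\Big)\|F\|\|F_0\|.
\]
Hence $\vartheta\le2C/\Lambda$.

To prove (b), let $F_0\in\cH^0_\Lambda$ be a unit vector. Then
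\[
\frac{d}{dt}\ip{w(t)}{F_0}=i\,\mathcal B(e^{itL}F,e^{itL_0}F_0).
\]
By Lemmata \ref{morawetz} and \ref{subsmooth}, $\int_0^1a_0(e^{itL_0}F_0)^2dt\lesssim1$. We use (\ref{bilinear}) and the Cauchy--Schwarz inequality, and take the supremum over $F_0$. This gives
\[
\|w(t_j)-w(t_{j-1})\|^2\lesssim\int_{t_{j-1}}^{t_j}a(e^{itL}F)^2dt.
\]
Finally, $\int_0^1a(e^{itL}F)^2dt\lesssim\Lambda^{2\eps}\|F\|^2$ by Lemmata \ref{morawetz} and \ref{mautner}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
By Lemma \ref{structure} and a dyadic decomposition in (\ref{globalL}), it suffices to prove the following for admissible groups with $\dim A=r$. For every $\alpha>r/(r+1)$ and $\lambda\ge1$,
\begin{equation}\label{induction}
\|\cM F\|\lesssim\lambda^\alpha\|F\|\qquad\text{if $F$ has $\cL$-spectrum in }[0,\lambda^2].
\end{equation}
We use induction on $\dim N$. If $N$ is trivial, this is (E1). Otherwise, fix $\alpha>r/(r+1)$ and $\eps>0$. Since both are arbitrary, it is enough to obtain (\ref{induction}) with $\lambda^{\alpha+3\eps}$ in place of $\lambda^\alpha$.

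Decompose $F$ according to the spectrum of $L$, using the interval $[0,1)$ and the intervals $[\Lambda^2,4\Lambda^2)$ with $\Lambda=1,2,4,\dots$ and $\Lambda\le\lambda$. There are $O(\log2\lambda)$ pieces, so it suffices to prove the bound $\lambda^{\alpha+2\eps}$ for each. All the pieces have $\cL_{\fc}$-spectrum in $[0,\lambda^2]$, and the operators below preserve this property.

The piece for $[0,1)$ is treated at the end. Let $F$ have $L$-spectrum in $[\Lambda^2,4\Lambda^2]$, with $\|F\|=1$. Put $u=e^{itL}F$, so that $e^{it\cL}F=e^{it\cL_{\fc}}u(t)$.

Cover the annulus $\{p\in\fb:1/2\le|p|\le3\}$ by finitely many balls $B(H^\nu,\delta_\nu)$, where $H^\nu\ne0$ and $\delta_\nu$ is small enough for subsection 4.3. Choose real $\chi_\nu\in C_c^\infty(B(H^\nu,\delta_\nu))$ with $\sum\chi_\nu^2=1$ on the annulus. These choices do not depend on $\Lambda$. With the corresponding operators $\chi_{\nu,\Lambda}$, $\Pi_\nu$, $J_\nu$ and $Q_\nu$, write
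\begin{equation}\label{decomp}
u=\sum_\nu Q_\nu J_\nu u+z.
\end{equation}

\medskip\noindent
{\bf Step 1}: \emph{The terms $Q_\nu J_\nu u$.}
Fix $\nu$ and drop it from the notation. Let $\cS_0=N_0A$ with $N_0=\exp\fn_0$, and put
\[
\cL_0=L_0+\cL_{\fc},\qquad\cM_0g=\sup_t|e^{it\cL_0}g|.
\]
The group $\cS_0$ is admissible, and $\dim N_0<\dim N$ by (\ref{proper}). A section of $N\to N/N_0$ identifies $L^2$ with $L^2(N/N_0;L^2(\cS_0))$, and $\cL_0$ acts on each fibre as the distinguished Laplacian of $\cS_0$. Integrating the induction hypothesis over $N/N_0$ gives
\begin{equation}\label{hyp}
\|\cM_0g\|\lesssim\lambda^\alpha\|g\|\qquad\text{if $g$ has $\cL_0$-spectrum in }[0,9\lambda^2].
\end{equation}

With $w$ as in Lemma \ref{channel}, we have $e^{it\cL_{\fc}}QJu(t)=e^{it\cL_0}w(t)$, and $w(t)$ has $\cL_0$-spectrum in $[0,9\lambda^2]$. We now use the Rademacher--Menshov argument. Let
\[
d_{k,j}=w((j+1)2^{-k})-w(j2^{-k}),\qquad k\ge1,\quad0\le j<2^k.
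\]
For a dyadic rational $t\in[0,1)$, the vector $w(t)$ is the sum of $w(0)$ and of at most one $d_{k,j}$ for each $k$. Therefore
\[
\sup_t|e^{it\cL_0}w(t)|\le\cM_0w(0)+\sum_{k\ge1}\Big(\sum_j(\cM_0d_{k,j})^2\Big)^{1/2}.
\]
Lemma \ref{channel}(b) and the trivial bound $\|\partial_tw\|\lesssim\Lambda^2$ give
\[
\sum_j\|d_{k,j}\|^2\lesssim\min\{\Lambda^{2\eps},2^{-k}\Lambda^4\}.
\]
By (\ref{hyp}), we conclude that
\begin{equation}\label{step1}
\Big\|\sup_t|e^{it\cL_{\fc}}QJu(t)|\Big\|\lesssim\lambda^\alpha\Lambda^\eps\log(2\Lambda)\lesssim\lambda^{\alpha+2\eps}.
\end{equation}

\medskip\noindent
{\bf Step 2}: \emph{The remainder is small on average in time.}
We claim that
\begin{equation}\label{remainder}
\int_0^1\big(\|z\|^2+\Lambda^{-4}\|\partial_tz\|^2\big)dt\lesssim\Lambda^{-1+2\eps}.
\end{equation}
The function $\partial_tz$ is obtained from $iLF$ in the same way as $z$ is obtained from $F$, so it suffices to estimate $z$. We have
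\[
z=\Big(1-\sum_\nu\chi_{\nu,\Lambda}^2\Big)u+\sum_\nu\chi_{\nu,\Lambda}(1-\Pi_\nu)\chi_{\nu,\Lambda}u+\sum_\nu(1-Q_\nu)J_\nu u.
\]
The last two sums are controlled by Lemma \ref{mautner} and Lemma \ref{channel}(a). By Lemma \ref{cutoff}(a), the first term equals $m(P)u+O(\Lambda^{-1})$, where $m$ is bounded and vanishes for $\Lambda/2\le|p|\le3\Lambda$.

Choose a Schwartz function $\zeta(t)$ with $|\zeta|\ge1$ on $[0,1]$ and with $\widehat\zeta$ supported in $[-1/2,1/2]$. The time frequencies $\tau$ of $\zeta u$ lie in $[\Lambda^2-1/2,4\Lambda^2+1/2]$. Hence $\big|\tau-|p|^2\big|\ge\Lambda^2/4$ whenever $m(p)\ne0$. Moreover,
\[
(-i\partial_t-|P|^2)(\zeta u)=\zeta\cL_{\fn}u-i\zeta'u.
\]
By Lemma \ref{morawetz}, the right side has norm $O(\Lambda^{3/2})$ in $L^2(\R;L^2)$. Plancherel's theorem gives $\|m(P)\zeta u\|_{L^2(\R;L^2)}\lesssim\Lambda^{-1/2}$, and (\ref{remainder}) follows.

\medskip\noindent
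{\bf Step 3}: \emph{The maximal function of the remainder.}
Divide $[0,1]$ into intervals $I$ of length $\Lambda^{-2}$. For $t\in I$,
\[
z(t)=\Lambda^2\int_Iz(s)\,ds+\int_Ik(t,s)\,\partial_sz(s)\,ds,
\]
with a scalar kernel $|k|\le1$. We apply (\ref{scaled}) in the variables of $\fc$, the other variables being parameters. This is allowed because $\dim\fc\le r$, and the bound is trivial if $\fc=0$. By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\Big\|\sup_{t\in I}|e^{it\cL_{\fc}}z(t)|\Big\|^2\lesssim\Big(\frac\lambda\Lambda\Big)^{2\alpha}\Lambda^2\int_I\big(\|z\|^2+\Lambda^{-4}\|\partial_sz\|^2\big)ds.
\]
Sum over $I$ and use (\ref{remainder}). Since $2\alpha>1$, we obtain
\begin{equation}\label{step3}
\Big\|\sup_t|e^{it\cL_{\fc}}z(t)|\Big\|^2\lesssim\lambda^{2\alpha}\Lambda^{1-2\alpha+2\eps}\le\lambda^{2\alpha+2\eps}.
\end{equation}

The required bound follows from (\ref{decomp}), (\ref{step1}) and (\ref{step3}). For the piece with $L$-spectrum in $[0,1)$, take $z=u$ and $\Lambda=1$. Then (\ref{remainder}) is trivial and Step 3 applies. This completes the induction.\qed

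\section{Sharpness of the exponent}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that (\ref{globalL}) holds for some $\alpha\ge0$. We show that the same estimate then holds on $\R^r$. Let $(X_j)$ be an orthonormal basis of $\fn$, and put
\[
\cL^{(s)}=\pi(\exp sH_*)^{-1}\,\cL\,\pi(\exp sH_*)=\cL_{\fa}-\sum_j\big(e^{-sD_{H_*}}X_j\big)^2.
\]
The operator $\pi(\exp sH_*)$ is a measure preserving change of variables. So for every finite set $\mathcal T$ of dyadic rationals in $[0,1)$,
\begin{equation}\label{limit}
\Big\|\max_{t\in\mathcal T}\big|e^{it\cL^{(s)}}(1+\cL^{(s)})^{-\alpha/2}F\big|\Big\|\le C\|F\|,
\end{equation}
with $C$ independent of $s$ and $\mathcal T$.

By (A1), $e^{-sD_{H_*}}\to0$ as $s\to\infty$. Thus $\cL^{(s)}F\to\cL_{\fa}F$ for $F\in C_c^\infty(\cS)$, which is a core for all these operators. It follows that $\varphi(\cL^{(s)})\to\varphi(\cL_{\fa})$ strongly for every bounded continuous $\varphi$ \cite[Theorems VIII.20 and VIII.25]{RS}. Hence (\ref{limit}) holds with $\cL_{\fa}$ in place of $\cL^{(s)}$.

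Now $-\cL_{\fa}$ is the Euclidean Laplacian in the variable $H\in\fa$. Taking $F(n\exp H)=F_1(n)g(H)$ and letting $\mathcal T$ increase, we obtain (\ref{global}) on $\R^r$. By (E1), $\alpha\ge r/(r+1)$.
\end{proof}

\section{Radial data on symmetric spaces}

Let $M=G/K$ be of noncompact type and rank $r$, with positive Weyl chamber $\fa^+\subset\fa\cong\R^r$. In polar coordinates, the density of the Riemannian measure is a constant multiple of
\[
\Theta(H)=\prod_{\gamma\in\Sigma^+}(\sinh\gamma(H))^{m_\gamma}.
\]
The map $f\mapsto\Theta^{1/2}f$ identifies the radial functions in $L^2(M)$ with $L^2(\fa^+)$. In this section $\Delta_{\fa}$ denotes the Euclidean Laplacian on $\fa$. By \cite[Chapter II, Section 3]{Helgason}, for radial $f$ the function $U(t)=\Theta^{1/2}S_tf$ solves
\begin{equation}\label{radeq}
i\partial_tU=\Delta_{\fa}U-VU\quad\text{on }\fa^+,\qquad V=\Theta^{-1/2}\Delta_{\fa}\Theta^{1/2}\in C^\infty(\fa^+).
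\end{equation}
Fix a closed ball $B\subset\fa^+$, and $\psi\in C_c^\infty(\fa^+)$ equal to $1$ near $B$.

\begin{proof}[Proof of Theorem \ref{radial}]
We treat the two ranges of $\alpha$ separately.

\medskip\noindent
{\bf Case 1}: \emph{$\alpha\ge r/(2r+2)$.}
Let $f\in H^\alpha(M)$ be radial. The walls have measure zero, so it suffices to show that $U(t)\to U(0)$ almost everywhere on $B$. By (\ref{radeq}),
\begin{equation}\label{duhamel}
\psi U(t)=e^{-it\Delta_{\fa}}(\psi U(0))+\int_0^te^{-i(t-s)\Delta_{\fa}}(\Phi_1+\Phi_2)(s)\,ds,
\end{equation}
where $\Phi_1=iV\psi U$ and $\Phi_2=i[\Delta_{\fa},\psi]U$. By (\ref{kato}) on $M$,
\[
\Phi_1\in L^2((0,1);H^{\alpha+1/2}(\fa)),\qquad\Phi_2\in L^2((0,1);H^{\alpha-1/2}(\fa)).
\]

Let $w_1$ be the contribution of $\Phi_1$ to (\ref{duhamel}). As $\alpha+1/2>1/2$, (E2) and Minkowski's inequality give
\[
\Big\|\sup_{0<t<T}|w_1(t)|\Big\|_{L^2(B)}\lesssim\int_0^T\|\Phi_1(s)\|_{H^{\alpha+1/2}}ds.
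\]
The right side tends to $0$ with $T$. Hence $w_1(t)\to0$ almost everywhere on $B$.

The function $\Phi_2$ is supported in a fixed compact set disjoint from $B$. Since $B$ is convex, of two opposite rays starting outside $B$, at least one misses $B$. By compactness, we can write $\Phi_2$ as a finite sum of terms $\theta_j(D)(\psi_j\Phi_2)$ with the following property. The function $\psi_j$ is a smooth cutoff, $\theta_j$ is a symbol of order zero, and for one choice of sign,
\[
|x-y+2\tau\xi|\ge c(1+|\tau\xi|)\qquad\text{whenever }\pm\tau\ge0.
\]
Here $x\in B$, $y$ is near the support of $\psi_j$, and $\xi$ is in the support of $\theta_j$ with $|\xi|\ge1$. The left side is the length of the gradient of the phase $\ip{x-y}{\xi}+\tau|\xi|^2$. Repeated integration by parts shows that, for these $x$ and $y$, the kernel of $e^{-i\tau\Delta_{\fa}}\theta_j(D)$ is smooth in $(\tau,x,y)$ on $0\le\pm\tau\le1$.

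If the sign is $+$, the contribution of the $j$-th term to (\ref{duhamel}) is continuous on $B\times[0,1]$. If the sign is $-$, write $\int_0^t=\int_0^1-\int_t^1$. The second integral is continuous on $B\times[0,1]$. The first equals $e^{-it\Delta_{\fa}}g_j$, and $g_j\in H^\alpha(\fa)$ by the dual of (\ref{kato}) on $\R^r$. Altogether,
\[
U(t)=e^{-it\Delta_{\fa}}g+w_1(t)+w_2(t)\qquad\text{on }B,\quad0\le t\le1,
\]
with $g\in H^\alpha(\fa)$ and $w_2$ continuous. The convergence now follows from (E2).

\medskip\noindent
{\bf Case 2}: \emph{$0\le\alpha<r/(2r+2)$.}
Choose $\beta$ with $\alpha<\beta<r/(2r+2)$, and $\psi_1\in C_c^\infty(\fa^+)$ equal to $1$ near the support of $\psi$. Let $c>0$ be small in terms of $B$, $\psi$ and $\psi_1$, and let $c'$ be given by (E3). For radial $f$, put $\Omega_Tf=\sup_{0<t<T}|U(t)|$ on $B$.

Suppose that (\ref{conv}) holds for every radial $f\in H^\alpha(M)$. Then the sets
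\[
\big\{f:\ |\{x\in B:\Omega_{1/m}f(x)>m\}|\le c'/4\big\},\qquad m=1,2,\dots,
\]
cover the radial subspace of $H^\alpha(M)$. They are closed by Fatou's lemma. By Baire's theorem and sublinearity, there are $T,C>0$ such that
\begin{equation}\label{baire}
|\{x\in B:\Omega_Tf(x)>C\|f\|_{H^\alpha}\}|\le c'/2\qquad\text{for all radial }f\in H^\alpha(M).
\end{equation}

Let $\lambda$ be large, let $g$ be as in (E3), and define a radial $f$ by $\Theta^{1/2}f=\psi g$. Interpolation between $L^2$ and $H^2$ gives $\|f\|_{H^\alpha}\lesssim\lambda^\alpha$. Put $v=e^{-it\Delta_{\fa}}(\psi g)$ for $0\le t\le c/\lambda$. During this time, frequencies $O(\lambda)$ travel a distance $O(c)$. By nonstationary phase, $v-e^{-it\Delta_{\fa}}g=O(1)$ on $B$, and $v$ and $\nabla v$ are $O(1)$ on the support of $\nabla\psi_1$.

Thus $\psi_1v$ solves (\ref{radeq}) up to an error of size $O(1)$ in $L^2$. Let $z=U-\psi_1v$, so that $z(0)=0$. Duhamel's formula on $M$ gives $\|z(t)\|_2\lesssim\lambda^{-1}$, and trivially $\|\partial_tz(t)\|_2\lesssim\lambda^2$. Consequently,
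\[
\Big\|\sup_{0<t<c/\lambda}|z(t)|\Big\|_2^2\le2\int_0^{c/\lambda}\|z\|_2\,\|\partial_tz\|_2\,dt\lesssim1.
\]
It follows that $\Omega_Tf\ge\lambda^\beta/2$ on a subset of $B$ of measure at least $c'-O(\lambda^{-2\beta})$. For large $\lambda$ this contradicts (\ref{baire}).
\end{proof}

\end{document}
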